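\documentclass[leqno,11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\Circ}{\mathbb{S}^1}
\newcommand{\Ten}{\mathsf{T}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\Tate}{\mathrm{Tate}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\RHom}{\operatorname{RHom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\THH}{\operatorname{THH}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Spec}{\operatorname{Spec}}

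\begin{document}

\title[Unobstructedness for bounded Serre functors]{Unobstructedness for noncommutative algebras with bounded Serre functors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The Bogomolov-Tian-Todorov theorem for a complex projective manifold $X$ does not require the canonical bundle $\omega_X$ to be trivial. It is enough that $\omega_X$ be numerically trivial, because it is then torsion and one can pass to a finite cover (cf.\ \cite{Ra}). Numerical triviality is visible in the derived category. If $\mathcal{G}$ is a compact generator, it holds exactly when the dimension of $\Ext^*(\mathcal{G},\mathcal{G}\otimes\omega_X^{n})$ is bounded in $n$.

Let $A$ be a smooth and proper dg algebra over a field $K$ of characteristic zero. Its curved $A_\infty$-deformations are governed by the dg Lie algebra $C^\bullet(A)[1]$ of Hochschild cochains. By means of a noncommutative period mapping, Iwanari \cite[Theorem 1.3]{Iw1} proved that $C^\bullet(A)[1]$ is quasi-abelian, that is, quasi-isomorphic to an abelian dg Lie algebra, when $A$ is Calabi-Yau.

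In this paper we replace the Calabi-Yau condition by the analogue of numerical triviality. Let $S=\Hom_K(A,K)$ be the bimodule which represents the Serre functor, and let $S^n$ be its $n$-th derived tensor power over $A$. Put
\[
s_n(A)=\dim_K H^*(S^n).
\]
Our main result is the following (see Section~\ref{BTT}).

\begin{Theorem}
\label{main1}
Let $A$ be a smooth and proper dg algebra over a field of characteristic zero, and suppose that $\liminf_{n\to\infty}s_n(A)<\infty$. Then $C^\bullet(A)[1]$ is quasi-abelian. In particular, the Gerstenhaber bracket on $HH^*(A)$ vanishes, and the functor of curved $A_\infty$-deformations of $A$ is formally smooth.
\end{Theorem}

The hypothesis holds for Calabi-Yau algebras, and for fractional Calabi-Yau algebras, i.e., when $S^q\simeq A[m]$ as bimodules for some $q>0$. It also holds when such an isomorphism exists only for the underlying one-sided modules. For finite dimensional algebras of finite global dimension, this last property is the twisted fractional Calabi-Yau property of Herschend and Iyama \cite{HI}. On the other hand, there are algebras with $s_n(A)=O(n)$ whose deformations are obstructed (Example~\ref{linear}).

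The proof goes through a structure theorem. By To\"en and Vaqui\'e \cite{TV}, the invertible $A$-bimodules form a group scheme $\Gamma$, locally of finite type over $K$. We prove (see Sections~\ref{additive} and~\ref{jump}):

\begin{Theorem}
\label{main2}
Let $A$ be as in Theorem~\ref{main1}. Suppose that $K$ is algebraically closed and that $HH^0(A)$ is a local ring. Then the identity component $\Gamma^0$ is a semi-abelian variety, and $S^q[-m]$ lies in its maximal torus for some $q>0$ and $m\in\ZZ$. In particular, if $\Gamma^0$ contains no copy of $\GG_m$, then $A$ is fractional Calabi-Yau.
\end{Theorem}

For a projective manifold, Theorem~\ref{main2} recovers the fact that a numerically trivial canonical bundle is torsion.

Let us compare these results with earlier work. The Calabi-Yau case of Theorem~\ref{main1} was formulated by Katzarkov, Kontsevich and Pantev \cite[4.4.1]{KKP}. Besides \cite{Iw1}, it is treated in \cite{Iw2} and, for cyclic $A_\infty$-algebras, in \cite{Tu}. The framed $E_2$-structure on which the approach of \cite{KKP} rests was constructed in general in \cite{BR}. These works start from an identification of Hochschild cohomology with Hochschild homology. The more general criterion \cite[Theorem 6.1]{Iw1} requires $HH^*(A)$ to act faithfully on $HH_*(A)$, which fails already for an Enriques surface. For fractional Calabi-Yau categories, Brav, Gao and Wang \cite{BGW} use Calabi-Yau covers of tensor powers to bound the degrees of Hochschild cohomology, and they deduce first-order rigidity in dimension less than one. Our hypothesis supplies no such cover.

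We work modulo a large prime $p$, as in \cite{DI}, \cite{Ka} and \cite{Mat}. The role which periodic cyclic homology plays in the period mapping is taken by the Tate cohomology of $\ZZ/p$ acting on the Hochschild complex $C_\bullet(A,M^p)$ of a bimodule $M$. It does not change under deformations (Section~\ref{cyclic}), and it has the size of $HH_*(A,M)$ (Section~\ref{frob}). These two facts give Theorem~\ref{main1} once we know that, modulo $p$ and up to shift, $S$ has order prime to $p$. This is what Theorem~\ref{main2} provides. We exclude additive subgroups of $\Gamma^0$ by a degree estimate that is uniform in $p$. For the abelian quotient we adapt the method of Pink and Roessler \cite{PR1} for cohomology jump loci in Picard varieties.

Two questions are not settled here. We do not know whether the element of the torus in Theorem~\ref{main2} always has finite order. We also do not know whether $s_n(A)=o(n)$ suffices in Theorem~\ref{main1}. Our proof does show that $s_n(A)=o(\sqrt{\log n})$ suffices (Remark~\ref{slow}).

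\section{Bimodules and cyclic tensor powers}
\label{cyclic}

In this Section we attach a complex with an action of a cyclic group to a bimodule over a curved deformation, and we study its Tate cohomology.

\vspace{2mm}

{\it Convention.}
The letter $K$ denotes a field of characteristic zero, and $k$ denotes an algebraic closure of $\mathbb{F}_p$ for an odd prime $p$. For a complex $X$ over a field we write $|X|=\dim H^*(X)$.

\subsection{}
Let $A$ be a smooth and proper dg algebra over a field. A dg bimodule is perfect if and only if its cohomology is finite dimensional. The bimodule $S=A^*$ is invertible and represents the Serre functor \cite{Sh}, so it commutes with every invertible bimodule. For a perfect bimodule $M$ we put
\[
h(M)=\dim HH_*(A,M)=\dim \Ext^*_{A\otimes A^{op}}(M,S).
\]
The second equality comes from the tensor-Hom adjunction.

\subsection{}
\label{test}
By a \emph{test algebra} we mean a finite dimensional graded commutative algebra $R$, with zero differential, which has an additional weight grading $R=\bigoplus_{j\ge0}R_j$ such that $R_0$ is the ground field. Over $k$ we also require that $R_j=0$ for $j\ge p$. Let $m_R$ be the maximal ideal.

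A deformation $X_R$ of a complex $X$ is an $R$-linear differential on $X\otimes R$ which reduces to the given one. The $m_R$-adic filtration shows that a map of deformations which is a quasi-isomorphism modulo $m_R$ is a quasi-isomorphism. We call $X_R$ \emph{cohomologically free} if $H^*(X_R)\to H^*(X)$ is surjective. In that case, lifting a basis gives a map $H^*(X)\otimes R\to X_R$ which is a quasi-isomorphism modulo $m_R$. Hence the $R$-linear dual of $X_R$ is also cohomologically free. If $|X|<\infty$, the spectral sequence of the filtration gives
\begin{equation}
\label{length}
|X_R|\le \dim R\cdot|X|,
\end{equation}
with equality exactly when $X_R$ is cohomologically free.

\subsection{}
\label{bimod}
Put $BA=\bigoplus_{j\ge0}(A[1])^{\otimes j}$. A curved deformation $A_R$ of $A$ is an $R$-linear coderivation $b$ of $BA\otimes R$, of degree one and with $b^2=0$, which reduces to that of $A$. Equivalently, it is a Maurer-Cartan element $\alpha$ of $C^\bullet(A)[1]\otimes m_R$. We use unnormalized cochains. The differential twisted by $[\alpha,-]$ defines a deformation $C^\bullet(A_R)$ of $C^\bullet(A)$.

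A deformation $M_R$ of a dg bimodule $M$ is a deformation of $BA\otimes M\otimes BA$ as a dg bicomodule over $(BA\otimes R,b)$. We use the following standard constructions (cf.\ \cite{GJ}, \cite{Tr}). They are formal consequences of $b^2=0$ and remain valid in the presence of curvature.
\begin{itemize}
\item $A_R$ is a bimodule over itself, and the $R$-linear dual of a bimodule is a bimodule. Thus $S$ has the deformation $S_R=A_R^*$.
\item The tensor product of $M_R$ and $N_R$ is $M\otimes BA\otimes N\otimes R$. We write $M_R^n$ for the tensor powers.
\item Bimodules form a dg category with morphism complexes
\[
\HH(M_R,N_R)=\Hom(BA\otimes M\otimes BA,N)\otimes R.
\]
\item There is a chain map $C^\bullet(A_R)\to\HH(A_R,A_R)$. It inserts a cochain into the operations of $A_R$, in all positions to the left of the bimodule input.
\end{itemize}
Modulo $m_R$, the second and third constructions compute the derived tensor product and $\RHom$, and the last map is a quasi-isomorphism.

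For $m\ge1$, the \emph{cyclic tensor power} of $M_R$ is the complex
\[
V_m(M_R)=(M\otimes BA)^{\otimes m}\otimes R.
\]
We place the letters on a circle. The differential applies the operations of $A_R$ and $M_R$ to all strings of consecutive letters which contain at most one letter from $M$; the empty strings account for the curvature. The group $\ZZ/m$ acts by rotation, with Koszul signs. The reduction $V_m(M)$ computes $HH_*(A,M^m)$. Regrouping the factors gives identifications of complexes
\begin{equation}
\label{regroup}
V_{pn}(M_R)=V_p(M_R^n),\qquad V_m(S_R)^*=\HH(S_R^{m-1},A_R^{**})\quad(m\ge2).
\end{equation}

\subsection{}
We now work over $k$. For a complex $X$ of $k[\ZZ/p]$-modules, let $X^{\Tate}$ be the Tate construction. Its cohomology is $\widehat H^*(X)=H^*(\ZZ/p,X)[u^{-1}]$, where $u$ generates $H^2(\ZZ/p,k)$. This construction is exact, preserves quasi-isomorphisms, and vanishes on induced complexes $k[\ZZ/p]\otimes Y$. Put
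\[
\tau(X)=\tfrac12\bigl(\dim\widehat H^0(X)+\dim\widehat H^1(X)\bigr).
\]
The only simple module is $k$, and $\tau(k)=1$. It follows by d\'evissage that
\begin{equation}
\label{smith}
\tau(X)\le|X|.
\end{equation}

The next result takes the place of the triviality of deformations of the periodic cyclic complex \cite[Proposition 4.1]{Iw1}. Its proof is a variant of Goodwillie's weight argument \cite{Go}.

\begin{Proposition}
\label{rigid}
Let $R$ be a test algebra over $k$, let $A_R$ be a curved deformation of $A$, and let $M_R$ be a deformation of a dg bimodule $M$. Then
\[
\tau(V_p(M_R))=\dim R\cdot\tau(V_p(M)).
\]
\end{Proposition}

\begin{proof}
Regard $A_R$ as a curved $A_\infty$-algebra over $k$, and $M_R$ as a bimodule over it. Form the cyclic tensor power with all tensor products taken over $k$:
\[
W=\bigl((M\otimes R)\otimes B(A\otimes R)\bigr)^{\otimes p}.
\]
Multiplying the coefficients gives an equivariant chain map $W\to V_p(M_R)$. Let $F^j\subset W$ be the subcomplex of total weight at least $j$. Then $F^p$ maps to zero, and $W/F^1=V_p(M)$.

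Let $0<j<p$. The quotient $F^j/F^{j+1}$ is the weight $j$ part of the same construction for the trivial deformations. Filter it by the total weight of the $p$ letters from $M\otimes R$. This filtration is finite. On the associated graded complex, the differential preserves the weight of each of the $2p$ tensor factors. That complex is therefore a direct sum indexed by the distributions of the weight $j$ among the factors. Since $p\nmid j$, the group $\ZZ/p$ permutes the distributions freely, so the complex is induced.

It follows that $\widehat H^*(F^1/F^p)=0$. Hence the composite
\[
\widehat H^*(W/F^p)\to\widehat H^*(V_p(M_R))\to\widehat H^*(V_p(M))
\]
is bijective. Thus $V_p(M_R)^{\Tate}$ is a cohomologically free deformation of $V_p(M)^{\Tate}$, and its cohomology is $\widehat H^*(V_p(M))\otimes R$.
\end{proof}

\subsection{}
For a cofibrant bimodule $M$, let $\Ten_A(M)=\bigoplus_{n\ge0}M^n$ be the tensor algebra, graded by the weight $n$. We write $C_\bullet(\Ten_A(M))_n$ for the weight $n$ part of its Hochschild complex, with its circle action. For a mixed complex $X$ we put $\rho(X)=\dim HP_0(X)+\dim HP_1(X)$. We recall a well-known computation. It applies equally when $A$ is flat over a commutative $k$-algebra and all tensor products are taken over that algebra.

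\begin{Lemma}
\label{tensor}
For $n\ge1$, the complex $C_\bullet(\Ten_A(M))_n$ is equivalent to the complex induced from $V_n(M)$ along the inclusion of $\ZZ/n$ in the circle $\Circ$. In particular,
\[
\rho\bigl(C_\bullet(\Ten_A(M))_p\bigr)=2\tau(V_p(M)).
\]
\end{Lemma}

\begin{proof}
The bimodules $M^n$ with $n\ge1$ are cofibrant. In positive weight we may therefore use the cyclic bar construction relative to $A$. Its $j$-simplices of weight $n$ form a sum of copies of $V=M^n\otimes_{A\otimes A^{op}}A$, indexed by the decompositions $n=n_0+\dots+n_j$. This cyclic object is $k[\Lambda^{n-1}]\otimes_{\ZZ/n}V$, where $\Lambda^{n-1}$ is the standard cyclic $(n-1)$-simplex, whose realization is $\Circ\times\Delta^{n-1}$. The bar resolution identifies $V$ equivariantly with $V_n(M)$. The last assertion follows from Shapiro's lemma.
\end{proof}

\section{Frobenius map and Smith inequality}
\label{frob}

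The following Proposition is a version with coefficients of the degeneration theorem of Kaledin \cite{Ka}, and we follow Mathew's proof \cite{Mat}. The inequality in it was studied for $p=2$ by Lipshitz and Treumann \cite{LT}.

\begin{Proposition}
\label{cartier}
Let $A$ be a smooth and proper dg algebra over $k$ and let $M$ be a perfect bimodule. Suppose that the pair $(A,M)$ lifts to $W_2(k)$, and that the degrees in which $HH_*(A,M)$ is nonzero differ by at most $2p$. Then
\[
h(M)=\tau(V_p(M))\le h(M^p).
\]
\end{Proposition}

\subsection{}
We use these facts on topological Hochschild homology (see \cite[Sections 2 and 3]{Mat}).
\begin{enumerate}
\item $\pi_*\THH(k)=k[\sigma]$, with $\sigma$ of homological degree $2$. Every perfect $\THH(k)$-module is a finite sum of shifts of $\THH(k)$ and of the modules $\THH(k)/\sigma^j$.
\item For a dg $k$-algebra $D$ there is a natural Frobenius map $\THH(D)\to\THH(D)^{\Tate}$. It is linear over the Frobenius map of $\THH(k)$, which sends $\sigma$ to a unit.
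\item The map of $E_\infty$-rings $\THH(W_2(k))\to\tau_{\le2p-2}\THH(k)=\THH(k)/\sigma^p$ factors through $k$.
\end{enumerate}

\subsection{}
\begin{proof}[Proof of Proposition~\ref{cartier}]
Put $X=\THH(A,M)$. Since $\THH(A,A\otimes A)\simeq\THH(k)\otimes_kA$, the $\THH(k)$-module $X$ is perfect. Also, $X/\sigma\simeq C_\bullet(A,M)$.

We first show that $X$ is free. A summand $\THH(k)/\sigma^j$ contributes two classes to $X/\sigma$, whose degrees differ by $2j+1$. Hence $j<p$. The lift of $(A,M)$ shows that $X$ is extended from $\THH(W_2(k))$. By (3), $X/\sigma^p$ is extended from $k$, so $|X/\sigma^p|=p\,|X/\sigma|$. A summand with $j<p$ contributes $2j$ to the left side and $2p$ to the right side, while free summands contribute equally. So there is no such summand, and $X$ is free of rank $h(M)$.

Write $\Ten=\Ten_A(M)$. The weight one part of $\THH(\Ten)$ is $X\otimes\Circ_+$. Restrict the Frobenius map to it, and compose with the Tate construction of the projection $\THH(\Ten)\to C_\bullet(\Ten)_p$. By (2) we obtain a map
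\[
\Phi_{A,M}:(X\otimes\Circ_+)\otimes_{\THH(k)}k^{\Tate}\longrightarrow(C_\bullet(\Ten)_p)^{\Tate},
\]
which is defined and natural for all pairs $(A,M)$. By Lemma~\ref{tensor}, its target is the cone of $1-\gamma$ on $V_p(M)^{\Tate}$, where $\gamma$ generates $\ZZ/p$.

We claim that $\Phi_{A,M}$ is an equivalence for every perfect $M$. The source is exact in $M$. So is the target: a short exact sequence $M'\to M\to M''$ gives a finite filtration of $V_p(M)$ whose quotients are $V_p(M')$, $V_p(M'')$ and induced complexes.

For $A=M=k$ we have $\Ten=k[x]$, and the weight $n$ part of $\THH(\Ten)$ is $\THH(k)\otimes(\Circ/(\ZZ/n))_+$. The Frobenius map from weight one is induced by the homeomorphism of $\Circ$ with $\Circ/(\ZZ/p)$, on which $\ZZ/p$ acts trivially \cite[Lemma IV.3.1]{NS}. Hence $\Phi_{k,k}$ is an equivalence. By exactness, so is $\Phi_{k,A}$, where $A$ is regarded as a perfect complex. The map of pairs $(k,A)\to(A,A\otimes A)$ given by $a\mapsto a\otimes1$ induces equivalences on $\THH$ with coefficients and on $V_p$. Thus $\Phi_{A,A\otimes A}$ is an equivalence, and the claim follows by exactness.

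Finally, we compare the dimensions of $\pi_0\oplus\pi_1$. For the source it is $4h(M)$. Since $\gamma$ acts trivially on Tate cohomology, for the target it is $4\tau(V_p(M))$. This proves the equality, and the inequality is (\ref{smith}).
\end{proof}

\section{Serre functor and the group of autoequivalences}
\label{group}

Until the end of Section~\ref{jump} we assume that $K$ is algebraically closed, that $A$ is smooth and proper over $K$, and that $HH^0(A)$ is local.

\subsection{}
We use the following results of \cite[Corollaries 3.24 and 3.26]{TV} and their proofs. The stack of invertible $A$-bimodules is locally geometric and locally of finite type. Its sheaf of isomorphism classes is a group scheme $\Gamma$, the projection to $\Gamma$ is smooth, and $\Gamma^0$ is an algebraic group.

\begin{Lemma}
\label{count}
There is a constant $c$ such that, up to shift, the invertible bimodules $M$ with $|M|\le N$ lie in at most $e^{cN^2}$ connected components of $\Gamma$.
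\end{Lemma}

\begin{proof}
The algebra $A\otimes A^{op}$ is smooth and proper. It is therefore a homotopy retract of a finite cell dg algebra $D$ \cite[Section 2]{TV}. Suppose that $D$ has $g$ generators, of degrees in $[-a,a]$, whose differentials are polynomials of degree at most $d$, where $d\ge1$.

Since $D$ is cofibrant, the restriction of $M$ to $D$ is quasi-isomorphic to a strict $D$-module structure on $H=H^*(M)$. Restricting back to $A\otimes A^{op}$ recovers $M$. If two consecutive degrees occurring in $H$ differed by more than $a$, this module would decompose. But $M$ is indecomposable, since its endomorphism ring is $HH^0(A)$. Up to shift, there are thus at most $N(a+1)^N$ possibilities for the graded space $H$.

For a fixed $H$, the $D$-module structures form an affine scheme, defined by equations of degree at most $d$ in at most $gN^2$ variables. By B\'ezout's inequality it has at most $d^{gN^2}$ irreducible components. It carries a family of perfect $A$-bimodules, and invertibility is an open condition. So each irreducible component accounts for at most one component of $\Gamma$.
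\end{proof}

From now on we assume that $\liminf s_n(A)<\infty$. By Lemma~\ref{count}, two distinct powers of $S$ lie in the same component up to shift. Hence
\begin{equation}
\label{finite}
S^q[-m]\in\Gamma^0\quad\textup{for some $q>0$ and $m\in\ZZ$.}
\end{equation}

\begin{Remark}
\label{slow}
Only (\ref{finite}) is used below. It also follows from $s_n(A)=o(\sqrt{\log n})$. Indeed, for large $n$ the bimodules $S,\dots,S^n$ then lie in fewer than $n$ components up to shift.
\end{Remark}

\subsection{}
Take the subgroup of $\Gamma$ generated by $\Gamma^0$, $S$ and the shifts, and let $G$ be its quotient by the shifts. No nonzero shift lies in $\Gamma^0$, because cohomological degrees are bounded in a family of finite type. By (\ref{finite}), $G$ is an algebraic group with $G^0=\Gamma^0$. The class $x$ of $S$ is central in $G$ and generates $G/G^0$.

Choose a smooth surjection $U\to G$, with $U$ affine of finite type, which is induced by an invertible bimodule $\MM$ over $A\otimes\mathcal{O}(U)$. For $g\in G(K)$ let $M_g$ be the corresponding bimodule, defined up to shift. By semicontinuity on $U$, the jump locus
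\[
\Sigma=\{g\in G\mid h(M_g)\ge h(S)\}
\]
is closed.

\begin{Lemma}
\label{isolated}
The point $x$ is isolated in $\Sigma$.
\end{Lemma}

\begin{proof}
Otherwise there is a smooth connected curve $C\to U$ whose image in $G$ is contained in $\Sigma$, is not a point, and contains $x$. Let $c\in C$ lie over $x$. The fibers of the perfect complex $\RHom(\MM|_C,S)$ on $C$ have cohomology of dimension at least $h(S)$, with equality at $c$. Its cohomology sheaves therefore have no torsion at $c$. So an isomorphism between $\MM_c$ and a shift of $S$ extends to a neighborhood of $c$, and it remains an isomorphism on a smaller one. Then $C\to G$ is constant, a contradiction.
\end{proof}

\subsection{}
\label{model}
By \cite{To}, we may assume that $A=A_\Lambda\otimes_\Lambda K$, where $\Lambda\subset K$ is a finitely generated smooth $\ZZ$-algebra and $A_\Lambda$ is smooth, proper and cofibrant. We will enlarge $\Lambda$ finitely many times; this includes inverting elements. For a closed point $v$ of $\Spec\Lambda$, we denote by $p$ the residue characteristic and by $k$ an algebraic closure of the residue field. We keep the notation $S$ and $x$ for the reductions.

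After enlarging $\Lambda$, the data $G$, $x$, $U$, $\MM$ and $\Sigma$ are defined over $\Lambda$, the group $G$ is smooth, and $U\to G$ is smooth and surjective. We may also assume the following for all $v$.
\begin{enumerate}
\item[(a)] $HH^*(A_\Lambda)$ is free over $\Lambda$, and $HH^0(A_k)$ is local.
\item[(b)] Up to isomorphism and shift, the fiber $M_g$ of $\MM$ at a point of $U(k)$ depends only on its image $g\in G(k)$. Up to shift, $M_1\simeq A_k$, $M_x\simeq S$ and $M_g\otimes_{A_k}M_{g'}\simeq M_{gg'}$.
\item[(c)] $\Sigma(k)=\{g\in G(k)\mid h(M_g)\ge h(S)\}$, and the section $x$ is open in $\Sigma$.
\item[(d)] The degrees occurring in $HH_*(A_k,M_g)$ differ by at most a constant, which is independent of $v$ and $g$ and is smaller than $p$.
\end{enumerate}
For (b), note that each assertion compares two families of bimodules which induce the same map to $G$ from a $K$-scheme of finite type. The scheme is $U\times_GU$, a point, or the preimage in $U^3$ of the graph of the multiplication. The two families become isomorphic up to shift on a surjective cover of finite type, and the cover and the isomorphism spread out. The other assertions follow from generic freeness and constructibility.

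Since $U$ is smooth over $\ZZ$, each pair $(A_k,M_g)$ lifts to $W_2(k)$. Proposition~\ref{cartier} gives
\begin{equation}
\label{monotone}
h(M_g)=\tau(V_p(M_g))\le h(M_{g^p})\qquad(g\in G(k)).
\end{equation}
In particular, $\Sigma(k)$ is stable under $g\mapsto g^p$.

\section{Additive subgroups and uniform degree bounds}
\label{additive}

The purpose of this Section is to prove:

\begin{Proposition}
\label{noGa}
The group $G$ has no subgroup isomorphic to $\GG_a$.
\end{Proposition}

The idea is as follows. Along a coset $x\GG_a$, the Tate cohomology of $V_p$ is constant to order $p$ at $x$, and yet it jumps at $x$. This is impossible if it can be computed with polynomials whose degrees do not depend on $p$. Most of the work consists in constructing such a model.

\subsection{}
Suppose that $\GG_a=\Spec K[t]$ is a subgroup of $G$. The automorphism sheaf of an invertible bimodule is $(HH^0(A)\otimes\mathcal{O})^\times$, which is the product of $\GG_m$ and a vector group. The higher automorphism sheaves are quasi-coherent. Since $H^2_{\textup{\'et}}(\mathbb{A}^1,\GG_m)=0$, the inclusion $\GG_a\subset\Gamma^0$ is induced by an invertible bimodule $L_t$ over $A[t]$. Here and below, $t$ acts centrally. Since affine spaces have trivial Picard groups, there are isomorphisms $L_s\otimes L_t\simeq L_{s+t}$ and $L_t\otimes S\simeq S\otimes L_t$. Put $M=S\otimes_AL_t$, so that
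\begin{equation}
\label{powers}
M^n\simeq S^n\otimes_AL_{nt}.
\end{equation}
By Lemma~\ref{isolated} there is $t_0\in K$ with $h(M_{t_0})<h(S)$.

We enlarge $\Lambda$ so that all of this is defined over $\Lambda$, the last inequality holds at every $v$, and Proposition~\ref{cartier} applies to the reductions of $M_{t_0}$. Propositions~\ref{rigid} and~\ref{cartier} then give
\begin{equation}
\label{values}
\tau(V_p(M/t^j))=j\,h(S)\quad(j\le p),\qquad \tau(V_p(M_{t_0}))<h(S),
\end{equation}
where the first cyclic power is formed over $k[t]/(t^j)$. We fix a sequence of closed points $v$ with $p\to\infty$. In the rest of this Section we write $A$ for $A_k$, and tensor products over $A$ are understood to be over $A[t]$.

\subsection{}
We consider families of objects indexed by $v$ and possibly by further integers. The word ``bounded'' means bounded independently of all the indices.

\begin{Definition}
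Consider graded $k[t]$-modules of the form $Y[t]$, with $Y$ a graded vector space.
\begin{enumerate}
\item A family of elements, or of $k[t]$-linear maps, is \emph{uniform} if its members are polynomials in $t$ of bounded degree.
\item A family of complexes is uniform if the differential is uniform. For dg algebras and dg modules we also require that the multiplications do not involve $t$.
\item A \emph{uniform equivalence} is a homotopy equivalence for which all maps and homotopies are uniform.
\item A uniform family of modules is \emph{small} if it is a retract, up to uniform homotopy, of a uniform family of finite cell modules with a bounded number of cells. Complexes are regarded as modules over $k[t]$.
\end{enumerate}
\end{Definition}

Sums, products and Hom complexes are formed on the spaces $Y$. For instance, the product of the $Y_i[t]$ means $(\prod_iY_i)[t]$. These operations and tensor products preserve uniform equivalences.

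Smallness is preserved by cones and retracts. Since $A$ is proper, a small $A$-bimodule is also small as a one-sided module and as a complex, and the tensor product of two small bimodules is small. If $F$ is a small module and $F'$ is a uniform module which is small as a complex, then the complex of module maps from $F$ to $F'$ is small and computes $\RHom$. Each of these statements reduces to the case of a free module.

Put $Z=HH^0(A)$ and let $J$ be its maximal ideal. A unit of $Z[t]$ is a scalar multiple of an element of $1+J[t]$, and $J^{\dim Z}=0$. Consequently,
\begin{equation}
\label{units}
\textup{any product of units of $Z[t]$ of degree $\le c$ has degree $\le c\dim Z$.}
\end{equation}

\begin{Lemma}
\label{linalg}
\begin{enumerate}
\item In a small complex, a uniform family of coboundaries has uniform primitives. The cohomology has a presentation of bounded size and degree whose generators are uniform cocycles, and any uniform family of cocycles has coordinates of bounded degree.
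\item A uniform quasi-isomorphism of small complexes is a uniform equivalence.
\item Let $F$ be a small $A$-bimodule, and let $F'$ be a uniform bimodule which is small as a complex. Suppose that, for each index, they are invertible and quasi-isomorphic. Then there is a uniform quasi-isomorphism $F\to F'$. Up to uniform homotopy, such quasi-isomorphisms form a torsor under the families of units of $Z[t]$ of bounded degree.
\item The bimodules $M^n$, indexed by $v$ and $n\ge0$, have a small family of cofibrant models $N_n$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) The Euclidean algorithm puts a matrix over $k[t]$ of bounded size and degree into Smith normal form, using transformations of bounded degree. This proves the assertions for finite cell complexes. They pass to retracts, whose cohomology is the image of a uniform idempotent.

(2) Apply (1) to the identity in the endomorphism complex of the cone.

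(3) The module $H=H^0\Hom(F,F')$ is free of rank one over $Z[t]$, and its generators are the quasi-isomorphisms. By (1) it has a $k[t]$-basis of uniform cocycles. Let $P$ be a cofibrant resolution of the diagonal bimodule, defined over $\Lambda$. It does not involve $t$, and it is small. The ring $Z$ acts on $H$ through endomorphisms of $P$ and the uniform equivalence $P\otimes_AF\to F$. So it acts by matrices of bounded degree. Hence the free $k[t]$-module $H/JH$ of rank one has a generator of bounded degree, and any lift of it generates $H$. For a uniform generator, the resulting isomorphism $Z[t]\to H$ has a matrix of bounded degree. Its determinant is a constant, so its inverse also has bounded degree. Together with (1), this proves the assertion.

(4) By (\ref{powers}) and Section~\ref{model}(b), every $M^n$ is a shift of a specialization of the single perfect bimodule $\MM\otimes L_{st}$ over $A_\Lambda\otimes\mathcal{O}(U)[s,t]$. The specialization is at $s=n$ and at a point of $U(k)$. This bimodule is the summand of a finite cell bimodule $F$ defined by a homotopy idempotent $e$. Represent it by the telescope, that is, by the cone of $1-ze$ on $F[z]$. The differential of $F$, the map $e$ and the homotopy $e^2\sim e$ are polynomial in $t$, so the specializations are uniform. In the idempotent completion of the uniform homotopy category we have $F=eF\oplus(1-e)F$ and $1-ze=(1-z)\oplus1$. Thus the telescope is isomorphic to $eF$, and it is small.
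\end{proof}

We take $N_0=P$ and use $N_1$ as our model of $M$.

\subsection{}
The strict tensor powers of $M$ are not visibly small as a family. We therefore construct another model of the tensor algebra.

By Lemma~\ref{linalg}(3), choose uniform quasi-isomorphisms of bimodules $\theta_i:N_i\otimes_AM\to N_{i+1}$. Writing $\Hom_A$ for maps of right modules, put for $m\ge0$
\[
E_m=\prod_{i\ge0}\Hom_A(N_i,N_{i+m}),\qquad E'_m=\prod_{i\ge0}\Hom_A(N_i\otimes_AM,N_{i+m+1}).
\]
Composition makes $E=\bigoplus_mE_m$ a dg algebra and $E'=\bigoplus_mE'_m$ an $E$-bimodule. The map
\[
\partial:E_m\to E'_m,\qquad(\partial f)_i=\theta_{i+m}\circ(f_i\otimes1)-f_{i+1}\circ\theta_i
\]
is a derivation. Its cocone $Q=E\oplus E'[-1]$, with $E'[-1]$ as a square-zero ideal, is therefore a uniform dg algebra, graded by the weight $m$. Left multiplication defines a map of dg algebras $A[t]\to Q_0$.

\begin{Lemma}
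\label{Qsmall}
The complexes $Q_m$ form a small family. There is a uniform bimodule map $M\to Q_1$ which induces a quasi-isomorphism $\Ten_{A[t]}(M)\to Q$ for each $v$.
\end{Lemma}

\begin{proof}
Choose uniform quasi-isomorphisms $\mu_{m,i}:N_m\otimes_AN_i\to N_{m+i}$. By Lemma~\ref{linalg}(3) there are units $a_{m,i}\in Z[t]$ of bounded degree such that
\[
\theta_{m+i}\circ(\mu_{m,i}\otimes1)\sim a_{m,i}\,\mu_{m,i+1}\circ(1\otimes\theta_i),
\]
with uniform homotopies. By (\ref{units}) we may replace $\mu_{m,i}$ by $a_{m,0}\cdots a_{m,i-1}\mu_{m,i}$. Thus we may assume that all $a_{m,i}$ are $1$.

Since $N_i$ and $M$ are invertible, the maps
\[
N_m\to\Hom_A(N_i,N_{m+i}),\qquad N_m\to\Hom_A(N_i\otimes_AM,N_{m+i+1})
\]
adjoint to $\mu_{m,i}$ and to $\theta_{m+i}\circ(\mu_{m,i}\otimes1)$ are quasi-isomorphisms. They are uniform equivalences by Lemma~\ref{linalg}(2). Up to uniform homotopy, they identify $\partial$ with the endomorphism $(y_i)\mapsto(y_i-y_{i+1})$ of $\prod_iN_m$. This endomorphism has the diagonal as its kernel, and partial sums give a section which does not involve $t$. Hence the projections $Q_m\to\Hom_A(N_i,N_{i+m})$ are uniform equivalences, and $Q_m$ is small.

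The case $i=0$ shows that $A[t]\to Q_0$ is a quasi-isomorphism, and that $Q_1$ is quasi-isomorphic to $M$ as a bimodule. The projections identify the product $Q_i\otimes^L_AQ_j\to Q_{i+j}$ with the evaluation $\RHom_A(N_j,N_{i+j})\otimes^L_AN_j\to N_{i+j}$, which is a quasi-isomorphism. It remains to apply Lemma~\ref{linalg}(3) to $M$ and $Q_1$.
\end{proof}

\begin{Lemma}
\label{Qsmooth}
There are a small weight-graded $Q$-bimodule $W$ and a uniform bimodule map $W\to Q$ which is a uniform equivalence of the underlying weight-graded complexes.
\end{Lemma}

\begin{proof}
Let $W$ be the cone of the map
\[
Q\otimes_AP\otimes_AM\otimes_AP\otimes_AQ\longrightarrow Q\otimes_AP\otimes_AQ
\]
given by the difference of multiplying the first three factors and multiplying the last three factors. It is small because $P$ and $M$ are small, and it maps to $Q$ by multiplication.

In weight $m$, the source above has the $m$ summands $Q_i\otimes_AP\otimes_AM\otimes_AP\otimes_AQ_{m-1-i}$, and the target has the $m+1$ summands $Q_i\otimes_AP\otimes_AQ_{m-i}$. These form small families of complexes, indexed by $v$, $m$ and $i$. Multiplication maps each of them to $Q_m$ by a quasi-isomorphism, hence by a uniform equivalence. So $W_m$ is uniformly equivalent, over $Q_m$, to the tensor product of $Q_m$ with the chain complex of an interval divided into $m$ segments. The contraction of the interval does not involve $t$.
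\end{proof}

\subsection{}
Fix a nonprincipal ultrafilter $\omega$ on our sequence of points $v$, and let $\bk=\prod_\omega k$. The ultraproduct of a uniform family of complexes $Y[t]$ is the complex $(\prod_\omega Y)[t]$ of free $\bk[t]$-modules, formed degreewise. It takes uniform equivalences to homotopy equivalences, and small complexes to perfect complexes.

For a uniform weight-graded $Q$-bimodule $F$, let $C(F)$ be the weight $p$ part of the Hochschild complex $C_\bullet(Q,F)$ relative to $k[t]$. Let $C_{\le l}(F)$ be the subcomplex of chains of length at most $l$. Below, $f$ denotes either $t-t_0$ or a fixed power $t^j$.

By (\ref{powers}) we have $M^p\simeq S^p\otimes k[t]$. Lemmas~\ref{tensor} and~\ref{Qsmall} and Section~\ref{model}(d) then show that, after a shift depending only on $v$, the cohomology of $C(Q)/f$ lies in a fixed bounded range of degrees. We apply this shift to all the complexes $C(F)$, and we put
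\[
\bC(F)=\varinjlim_l\ {\prod}_\omega C_{\le l}(F).
\]
Connes' operator does not involve $t$ and raises the length by one. So $\bC(Q)$ is a mixed complex over $\bk[t]$.

\begin{Lemma}
\label{ultra}
The complex $\bC(Q)$ is perfect over $\bk[t]$, and the natural map of mixed complexes $\bC(Q)/f\to\prod_\omega(C(Q)/f)$ is a quasi-isomorphism.
\end{Lemma}

\begin{proof}
Consider the two assertions for the complex $\bC(F)$, for general $F$. If $F$ is a shift of $Q\otimes Q$ in degree and weight, the standard contraction of the bar complex identifies $C(F)$ with a shift of some $Q_m$. This contraction does not involve $t$ and raises the length by one, so it also acts on $\bC(F)$. Both assertions then follow from Lemma~\ref{Qsmall}. They are stable under cones and retracts, so they hold for the bimodule $W$ of Lemma~\ref{Qsmooth}.

The map $W\to Q$ induces uniform equivalences on the quotients $C_{\le l}/C_{\le l-1}$ for each $l$. Therefore $\bC(W)\to\bC(Q)$ is a quasi-isomorphism, and so is $C(W)\to C(Q)$ for each $v$. The assertions for $Q$ follow.
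\end{proof}

\begin{proof}[Proof of Proposition~\ref{noGa}]
Let $(X,b,B)$ be a mixed complex over a field, whose cohomology is finite dimensional and lies in an interval of length $a$. Give $X[u]$ the differential $b+uB$. By the Smith normal form for graded modules over the polynomial ring in $u$,
\[
\rho(X)=|X[u]/u^{N+1}|-|X[u]/u^N|\qquad(N>a).
\]
Thus $\rho$ commutes with ultraproducts of mixed complexes whose cohomology has bounded dimension and lies in a bounded range of degrees. By Lemmas~\ref{tensor}, \ref{Qsmall} and~\ref{ultra} and by (\ref{values}), we obtain
\[
\rho(\bC(Q)/t^j)=2j\,h(S)\quad\textup{for all }j\ge1,\qquad\rho(\bC(Q)/(t-t_0))<2h(S).
\]
Since $\bC(Q)$ is perfect, the $\bk[t]$-module $HP_0(\bC(Q))\oplus HP_1(\bC(Q))$ is finitely generated. Let $r$ be its rank. The long exact sequence for multiplication by $f$ gives $\rho(\bC(Q)/t^j)=jr+O(1)$ and $\rho(\bC(Q)/(t-t_0))\ge r$. The first formula forces $r=2h(S)$, and the second forces $r<2h(S)$. This is a contradiction.
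\end{proof}

\section{Jump loci in semi-abelian varieties}
\label{jump}

A connected linear algebraic group which contains no $\GG_a$ is a torus. By Proposition~\ref{noGa} and Chevalley's theorem, $G^0$ is therefore a semi-abelian variety. Let $\TT$ be its maximal torus. Since $x$ is central and generates $G/G^0$, the group $G$ is commutative. We write it additively. In this Section we show that $x$ has finite order in $G/\TT$.

\subsection{}
We need two known results. The first is the case of the isogeny $p^r$ in the classification of invariant subvarieties by Pink and Roessler. The semi-abelian varieties on which this isogeny is pure in their sense are the tori and the supersingular abelian varieties.

\begin{Theorem}[{\cite[Theorem 3.1]{PR2}}]
\label{PR}
Let $Y$ be an irreducible closed subvariety, with finite stabilizer, of a semi-abelian variety over $k$. Suppose that $p^rY$ is a translate of $Y$ for some $r\ge1$. Then a translate of $Y$ is contained in the sum of a subtorus and a supersingular abelian subvariety.
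\end{Theorem}

\begin{Theorem}[{\cite[Corollary 1.7 and Sections 4, 5]{Pi}}]
\label{Pink}
Let $\mathcal{A}$ be an abelian variety over a number field $F$, and let $a_1,\dots,a_d$ be rational points of infinite order on abelian varieties over $F$. Let $\phi$ be a product of cyclotomic polynomials and a power of the variable. After a finite extension of $F$, there is a set of places $v$ of positive Dirichlet density with the following properties. The reduction of $\mathcal{A}$ has no nonzero supersingular abelian subvariety, and the reduction of $\phi(p)a_i$ is nonzero for every $i$, where $p$ is the residue characteristic.
\end{Theorem}

For abelian varieties, the next Lemma is due to Pink and Roessler \cite{PR1}, and we follow their strategy. In the presence of a torus, the components need not be cosets of subgroups.

\begin{Lemma}
\label{special}
Let $G$ be a commutative algebraic group over a number field $F$, such that $G^0$ is semi-abelian with maximal torus $\TT$. Let $\Sigma\subset G$ be a closed subset whose reduction at almost every place is stable under multiplication by the residue characteristic. Then every isolated point of $\Sigma$ has finite order in $G/\TT$.
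\end{Lemma}

\begin{proof}
Let $Y_1,\dots,Y_N$ be the geometric irreducible components of $\Sigma$. Let $H_i$ be the identity component of the stabilizer of $Y_i$, and put $G_i=G/(H_i+\TT)$. Whenever the image of $Y_j$ in $G_i$ is a single point, we denote it by $y_{ij}$. Call $Y_i$ \emph{special} if $y_{ii}$ is defined and torsion. It suffices to show that every component is special.

Choose $n\ge1$ which kills $G/G^0$ and all the torsion points among the $y_{ij}$. Enlarge $F$ so that it contains the $n$-th roots of unity, $\TT$ is split, and the $Y_i$ and the $n$-torsion points of the groups $G/H_i$ are defined over $F$. By Theorem~\ref{Pink}, after a further extension there are infinitely many places $v$ with residue field $\mathbb{F}_p$ such that the reduction of $G^0/\TT$ has no supersingular factor and
\begin{equation}
\label{order}
p^N(p^{N!}-1)\,n\,y_{ij}\not\equiv0\pmod v\quad\textup{for all $y_{ij}$ of infinite order.}
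\end{equation}
We discard finitely many of them, so that $p\equiv1\pmod n$ and reduction is compatible with the components, their stabilizers, and the closures and dimensions of their images in all $G/H_i$ and $G_i$. Fix such a place $v$. The inclusions and equalities below refer to the reductions over $k$.

\emph{If $p^rY_i=Y_i$ with $1\le r\le N$, then $Y_i$ is special.} Apply Theorem~\ref{PR} to a translate of $Y_i/H_i$. Since there are no supersingular factors, the image of $Y_i$ in $G_i$ is a point $y_{ii}$. Its reduction is killed by $p^r-1$, so it is torsion by (\ref{order}).

\emph{If $p^rY_j\subset Y_i$ with $0\le r\le N$ and $Y_i$ is special, then $j=i$.} Multiplication by $p$ is finite, so the image of $Y_j$ in $G_i$ is a point $y_{ij}$. Its reduction is killed by $np^r$. By (\ref{order}) it is torsion, and hence $ny_{ij}=0$. Let $\overline\TT$ be the image of $\TT$ in $G/H_i$. Since $\overline\TT$ is divisible, $y_{ij}$ lifts to an $n$-torsion point $z$ of $G/H_i$. The closure of the image of $Y_j$ in $G/H_i$ is $z+Y'$, where $Y'\subset\overline\TT$ is defined over $F$. On a split torus over $\mathbb{F}_p$, multiplication by $p$ is the Frobenius morphism. Therefore $pY'=Y'$, and also $pz=z$. We conclude that
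\[
z+Y'=p^r(z+Y')\subset Y_i/H_i.
\]
Thus $Y_j\subset Y_i$, and $j=i$.

Now let $j_0$ be any index, and choose $j_1,\dots,j_N$ with $pY_{j_s}\subset Y_{j_{s+1}}$. Some index $i$ occurs twice in this sequence. Then $p^rY_i\subset Y_i$ for some $1\le r\le N$, and equality holds because multiplication by $p$ is finite. By the first assertion $Y_i$ is special, and by the second $j_0=i$.
\end{proof}

\subsection{}
\begin{proof}[Proof of Theorem~\ref{main2}]
It remains to show that $x$ has finite order in $G/\TT$. Enlarge $\Lambda$ so that $G$ is commutative over $\Lambda$ and $G^0$ is an extension of an abelian scheme by the split torus $\TT$. Suppose that $x$ has infinite order in $G/\TT$. By N\'eron's specialization theorem (see \cite{Mas}), there is a homomorphism from $\Lambda$ to a number field $F$ under which it still has infinite order. The point $x$ remains isolated in $\Sigma_F$ by Section~\ref{model}(c). Almost every place of $F$ lies over a closed point of $\Spec\Lambda$. So (\ref{monotone}) shows that $\Sigma_F$ satisfies the hypothesis of Lemma~\ref{special}. This is a contradiction.
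\end{proof}

\section{Unobstructedness of deformations}
\label{BTT}

\subsection{}
We keep the assumptions of Section~\ref{group}. By Theorem~\ref{main2}, $qx\in\TT$ for some $q>0$. Enlarge $\Lambda$ so that this holds over $\Lambda$ and $q$ is invertible. We first prove a lifting property in characteristic $p$. It is in the spirit of the $T^1$-lifting criterion of Ran \cite{Ra}.

\begin{Proposition}
\label{free}
Let $v$ be a closed point of $\Spec\Lambda$, let $R$ be a test algebra over $k$, and let $A_R$ be a curved deformation of $A_k$. Then $C^\bullet(A_R)$ is cohomologically free.
\end{Proposition}

\begin{proof}
Every element of $\TT(k)$ has finite order prime to $p$. The same is then true of $x\in G(k)$. Choose $m=p^r$, with $r\ge1$, such that $(m-1)x=0$. Then $S^{m-1}$ is a shift of $A_k$, and (\ref{monotone}) gives
\[
h(S)\le h(S^p)\le\dots\le h(S^{m/p})\le h(S^m)=h(S).
\]
So all these numbers are equal.

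Consider the deformation $V_m(S_R)=V_p(S_R^{m/p})$ of $V_m(S)$. By (\ref{smith}), Proposition~\ref{rigid} and (\ref{monotone}),
\[
|V_m(S_R)|\ge\tau\bigl(V_p(S_R^{m/p})\bigr)=\dim R\cdot h(S^{m/p})=\dim R\cdot|V_m(S)|.
\]
Thus equality holds in (\ref{length}), and $V_m(S_R)$ is cohomologically free. So is its dual. The map $A_R\to A_R^{**}$ is a quasi-isomorphism modulo $m_R$, so (\ref{regroup}) shows that $\HH(S_R^{m-1},A_R)$ is cohomologically free.

In particular, a quasi-isomorphism from $S^{m-1}$ to a shift of $A_k$ lifts, up to homotopy, to a closed morphism $\psi$ from $S_R^{m-1}$ to the same shift of $A_R$. Up to this shift, we obtain $R$-linear chain maps
\[
C^\bullet(A_R)\longrightarrow\HH(A_R,A_R)\stackrel{\psi^*}{\longrightarrow}\HH(S_R^{m-1},A_R).
\]
Both are quasi-isomorphisms modulo $m_R$. Hence $C^\bullet(A_R)$ is cohomologically free.
\end{proof}

\subsection{}
\begin{proof}[Proof of Theorem~\ref{main1}]
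A dg Lie algebra is quasi-abelian if and only if all the brackets of its minimal $L_\infty$-model vanish. Since $A$ is smooth, Hochschild cochains commute with extension of scalars up to quasi-isomorphism. We may thus assume that $K$ is algebraically closed. The primitive idempotents of $HH^0(A)$ decompose $A$, up to quasi-isomorphism, into a finite product. Each factor satisfies the hypothesis, and $C^\bullet(A)[1]$ is quasi-isomorphic to the product of the corresponding dg Lie algebras (see \cite{Ke} for the invariance). So we may assume that $HH^0(A)$ is local, and we use the model $A_\Lambda$.

Put $\mathfrak{g}=C^\bullet(A_\Lambda)[1]\otimes_\Lambda K$. By smoothness, $\mathfrak{g}\to C^\bullet(A)[1]$ is a quasi-isomorphism of dg Lie algebras. Let $\iota:H\to\mathfrak{g}$ be a minimal $L_\infty$-model; it is finite dimensional. Suppose that it has a nonzero bracket, and let $l_n$, with $n\ge2$, be the first one. Put
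\[
R=\Sym\bigl((H[1])^*\bigr)/\Sym^{\ge n},
\]
and let $\xi\in H\otimes R_1$ be the tautological element of degree one. It satisfies the Maurer-Cartan equation, since $l_j=0$ for $j<n$ and $m_R^n=0$. The differential of $H\otimes R$ twisted by $\xi$ is
\[
\frac{1}{(n-1)!}\,l_n(\xi,\dots,\xi,-),
\]
which is nonzero. So this deformation of $H$ is not cohomologically free. Let $\alpha=\iota_*(\xi)$. The linear part of $\iota$ twisted by $\xi$ maps this deformation to $\mathfrak{g}\otimes R$ twisted by $\alpha$, and it is a quasi-isomorphism modulo $m_R$. Hence the curved deformation $A_R$ defined by $\alpha$ satisfies
\begin{equation}
\label{strict}
|C^\bullet(A_R)|<\dim R\cdot|C^\bullet(A)|.
\end{equation}

The element $\alpha$ is a finite sum of tensors of $\Lambda$-linear cochains with elements of $R$. After enlarging $\Lambda$, the algebra $R$ and the Maurer-Cartan element $\alpha$ are therefore defined over $\Lambda$. The twisted Hochschild complex over $\Lambda$ is a finite extension of shifts of $C^\bullet(A_\Lambda)$. It is thus perfect, and its formation commutes with base change. We enlarge $\Lambda$ again, so that its cohomology is free and $n!$ is invertible. At any closed point, the reduction of $R$ is then a test algebra and (\ref{strict}) continues to hold. This contradicts Proposition~\ref{free}.

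Thus $C^\bullet(A)[1]$ is quasi-abelian. The remaining assertions follow, because the Maurer-Cartan equation of an abelian dg Lie algebra is linear.
\end{proof}

\subsection{}
We conclude with some examples.

\begin{Example}
Let $X\subset\mathbb{P}^N$ be a smooth hypersurface of degree $d\le N$. The orthogonal complement of $\mathcal{O}_X,\dots,\mathcal{O}_X(N-d)$ in the derived category is smooth, proper and fractional Calabi-Yau \cite{Ku}. Theorem~\ref{main1} applies to the endomorphism algebra of a generator, for all $d$ and $N$.
\end{Example}

\begin{Example}
Let $A$ be a finite dimensional $K$-algebra of finite global dimension which is twisted fractional Calabi-Yau. This means that $S^q\simeq A[m]$ as one-sided modules for some $q>0$. Then $s_{qj}(A)=\dim A$ for all $j$, so $C^\bullet(A)[1]$ is quasi-abelian. By \cite{CDIM}, these are exactly the algebras whose trivial extension is twisted periodic. They include the connected $d$-representation-finite algebras of global dimension at most $d$ \cite{HI}. Herschend and Iyama asked whether the twist can always be removed; Theorem~\ref{main1} does not depend on the answer.
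\end{Example}

\begin{Example}
\label{linear}
Let $X=\mathbb{P}^1\times E$, where $E$ is an elliptic curve, and let $A$ be the endomorphism dg algebra of an exterior product of generators. The K\"unneth formula gives $s_n(A)=O(n)$. By \cite{CV}, the Gerstenhaber algebra $HH^*(A)$ is isomorphic to $H^*(X,\wedge^*T_X)$ with the Schouten bracket. Choose vector fields $e,f$ on $\mathbb{P}^1$ with $[e,f]\neq0$, and nonzero classes $a\in H^0(E,T_E)$ and $b\in H^1(E,\mathcal{O}_E)$. The class $\alpha=ea+fb\in HH^2(A)$ satisfies
\[
[\alpha,\alpha]=\pm2[e,f]ab\neq0.
\]
This first-order deformation is obstructed. Hence Theorem~\ref{main1} fails for linear growth.
\end{Example}

\end{document}
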